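\documentclass[final,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\begin{frontmatter}

\title{Multi-pole breather-to-soliton transitions and algebraic splitting laws
for the higher-order generalized Gerdjikov--Ivanov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behavior, uniformly in space, of the converted
periodic waves and converted rational solitons of every pole order $N$ for the
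higher-order generalized Gerdjikov--Ivanov equation. Their poles lie in the
continuous spectrum, and the logarithmic splitting of multi-pole solitons does
not occur. For the periodic waves the outcome depends on the parity of $N$. If
$N=2n$, the solution splits into exactly $n$ double-pole wave packets. These
separate like $|t|^{1/2}$ and sit at the zeros of the generalized Hermite
polynomial $H_{n,n}$ on a diagonal of the complex plane. If $N$ is odd, the
solution tends to one periodic wave with an explicit self-similar phase. The
rational soliton of order $N$ splits into exactly $\lceil N/2\rceil$
first-order solitons, which separate like $|t|^{1/3}$. All shifts are explicit
and all errors are estimated. We also treat any number of such poles together,
and prove that poles of even order leave no shift on the waves they cross.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Solitons, breathers and rogue waves are the basic coherent structures of
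integrable envelope equations. In models with higher-order terms they are not
sharply separated. For special parameters a breather stops breathing and
becomes a travelling wave, which may be a multi-peak, anti-dark or W-shaped
soliton or a periodic wave. Such conversions were studied for the Hirota
equation in \cite{CAA,LYZY} and have since been found in many other models.

Multi-pole solutions arise when eigenvalues of the Darboux transformation
coalesce. Off the continuous spectrum, a multiple pole gives solitons whose
distances grow like $\ln|t|$; see \cite{Sch} for the nonlinear Schr\"odinger
(NLS) equation and \cite{Li} for the Hirota equation. Less is known for poles in
the continuous spectrum. Matveev \cite{Mat} showed that they produce the
singular, slowly decaying positons of the Korteweg--de Vries equation, which
are transparent to solitons. Degenerate breathers were constructed in
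\cite{WHX}. Trajectories of size $|t|^{1/3}$ were found in \cite{Xu} for
low-order rational solitons of a nonlocal NLS equation. Yang and Yang
\cite{YY1,YY2} discovered that zeros of special polynomials organize rogue
waves with a large parameter and lumps at large time.

We consider the higher-order generalized Gerdjikov--Ivanov (HMGI) equation in
the form
\begin{equation}\label{eq}
q_t=2D\cB+\ii(2\delta^3-8\delta\cJ)q,\qquad
D=\partial_x-2\ii\delta\rho,\quad \rho=|q|^2,
\end{equation}
where $\delta$ is real and
\begin{align*}
\cB&=-D^2q+\ii\left(\tfrac32\rho-2\delta\right)Dq
 +\left(\tfrac38\rho^2-\delta\rho+\delta^2\right)q,\\
\cJ&=\re(q^*D^2q)-\tfrac12|Dq|^2+\left(\tfrac32\rho-2\delta\right)\im(q^*Dq)
 -\tfrac5{16}\rho^3+\tfrac34\delta\rho^2-\tfrac12\delta^2\rho .
\end{align*}
For $\delta=-\frac14$ this is the equation of Wang and Zhang \cite{WZ}. For
other $\delta$ it contains a correction required by the Lax pair, which is
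explained in section~\ref{s2}. Wang and Zhang obtained the transition
conditions, the converted waves and examples of their pairwise collisions.
They constructed double-pole converted waves and derived logarithmic
asymptotics for the double-pole anti-dark soliton. The double-pole periodic
wave was only plotted, and the rational soliton was given only at first order.

Here we treat these last two families at every order. The main result is
Theorem~\ref{T1}, a $|t|^{1/2}$ law with a parity dichotomy for the periodic
family. We know of no earlier large-time analysis of such multi-pole waves.
Theorem~\ref{T2} gives a $|t|^{1/3}$ law for the rational family. Its mechanism
is that of \cite{YY1}, with time as the large parameter, and we add the number
of solitons and an estimate on the whole line. As in \cite{SW}, we regard a
solution as a moving point of a Grassmannian. The field is a Lipschitz function
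of that point, so only the leading Pl\"ucker coordinates need to be found.

Section~\ref{s2} sets up the Darboux transformation and the elementary
converted waves. Section~\ref{s3} proves the two splitting laws.
Section~\ref{s4} deals with interactions, and section~\ref{s5} concludes.

\section{Breather-to-soliton transitions}\label{s2}
We use Kundu's gauge transformation \cite{Ku},
\begin{equation}\label{gauge}
q=ue^{\ii\omega},\qquad \omega_x=2\delta\rho,\qquad
\omega_t=2\delta^3-8\delta\cJ .
\end{equation}
It turns Eq.~\eqref{eq} into $u_t=2\cB_x$, where $\cB$ and $\cJ$ are now
evaluated on $u$ with $\partial_x$ in place of $D$. This is a flow of the
Kaup--Newell hierarchy \cite{KN}. Let
\[
P=\frac12\begin{pmatrix}\ii\lambda^2&\lambda u\\-\lambda u^*&-\ii\lambda^2\end{pmatrix},
\qquad
G=\sum_{m\ge0}\lambda^{-2m}
\begin{pmatrix}\ii a_m&b_m/\lambda\\-b_m^*/\lambda&-\ii a_m\end{pmatrix},
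\]
where $G=\ii\sigma_3+O(\lambda^{-1})$ is the unique formal series with
$G_x=[P,G]$ and $G^2=-I$. Then $b_m=ua_m-\ii b_{m-1,x}$ and
$a_{m,x}=\im(u^*b_m)$, and
\begin{gather*}
a_0=1,\quad b_0=u,\quad a_1=-\tfrac12\rho,\quad b_1=-\ii u_x-\tfrac12\rho u,\\
a_2=\tfrac38\rho^2-\im(u^*u_x),\quad
b_2=-u_{xx}+\tfrac{3\ii}2\rho u_x+\tfrac38\rho^2u,\\
a_3=\re(u^*u_{xx})-\tfrac12|u_x|^2+\tfrac32\rho\im(u^*u_x)-\tfrac5{16}\rho^3 .
\end{gather*}
Thus $\cB=b_2+2\delta b_1+\delta^2b_0$ and $\cJ=a_3+2\delta a_2+\delta^2a_1$.
Put $\Omega=\lambda^2(\lambda^2+\delta)^2$, and let $(\cdot)_+$ keep the
strictly positive powers of $\lambda$. The equation $u_t=2\cB_x$ is the
compatibility condition of
\begin{equation}\label{lax}
\Phi_x=P\Phi,\quad \Phi_t=Q\Phi,\qquad
P=(\tfrac12\lambda^2G)_+,\quad Q=(\Omega G)_+ .
\end{equation}
The constant terms of $\frac12\lambda^2G$ and $\Omega G$ are
$-\frac\ii4\rho\sigma_3$ and $\ii\cJ\sigma_3$. The recursion gives
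$\re(u^*b_{m-1,x})=-a_{m,x}$. Hence $\rho_t=-4\cJ_x$, and the two conditions on
$\omega$ are compatible.

\begin{remark}
Equation (2) in the arXiv version of \cite{WZ}, with the misprint $q^{*2}q_x^2$
read as $q^*q_x^2$, is Eq.~\eqref{eq} with $2\cJ$ in place of $-8\delta\cJ$. It
also implies $\rho_t=-4\cJ_x$. However, at $\lambda=0$ the diagonal part of the
zero-curvature equation given there reads $\delta\rho_t=\cJ_x$. For
$\delta\ne-\frac14$ these agree only if $\cJ_x=0$, which is why we use
\eqref{eq}. In the Darboux formula the correction only adds a phase factor, so
the intensities $|q|^2$ studied in \cite{WZ} are unaffected.
\end{remark}

Take the seed $q[0]=de^{\ii(ax+bt)}$, $d>0$, with $b$ fixed by Eq.~\eqref{eq}.
It corresponds to $u=de^{\ii\varpi}$, where $\varpi=\kappa x+\nu t$ and
$\kappa=a-2\delta d^2$. Set
\[
\zeta=\lambda^2,\qquad s=\kappa-\tfrac12d^2,\qquad
h^2=d^2\left(\kappa-\tfrac14d^2\right).
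\]
The substitution $\Phi=e^{\ii\varpi\sigma_3/2}\diag(1,\lambda^{-1})\Psi$ reduces
\eqref{lax} to
\begin{equation}\label{lax0}
\Psi_x=P_0\Psi,\quad\Psi_t=2WP_0\Psi,\qquad
P_0=\frac12\begin{pmatrix}\ii(\zeta-\kappa)&d\\-d\zeta&-\ii(\zeta-\kappa)\end{pmatrix},
\end{equation}
where $W=(\zeta+\delta)^2+s(\zeta+2\delta)+s^2-\frac12h^2$. We have
\[
P_0^2=-\tfrac14k^2I,\qquad k^2=(\zeta-\kappa)^2+d^2\zeta=(\zeta-s)^2+h^2 .
\]

We now write the generalized Darboux transformation (cf.\ \cite{GLL}) in a form
that is closed under limits. Let $\im\zeta_1>0$, let $\cO$ be the ring of
holomorphic germs at $\zeta_1$, and let $\epsilon$ be a local coordinate
vanishing there. A \emph{datum of order $N$} at $\zeta_1$ is a submodule $M$ of
codimension $N$ in the module $\cO^2$ of row vectors. A \emph{pole of order $N$}
is a datum of the form
\begin{equation}\label{pole}
M(x,t)=\{m\in\cO^2:\ m\Psi(x,t,\zeta)=O(\epsilon^N)\},
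\end{equation}
where $\Psi$ solves \eqref{lax0} and is holomorphic and nonzero at $\zeta_1$.

By the Smith normal form, $M\supset\epsilon^N\cO^2$, and the determinant of any
two rows from $M$ is $O(\epsilon^N)$. The data of order $N$ are therefore the
$\epsilon$-invariant $N$-dimensional subspaces of $\cO^2/\epsilon^N\cO^2$. They
form a compact subset of a Grassmannian. We measure distance by the angle
between Pl\"ucker vectors; a change of basis alters it by a bounded factor.

Write $A^\#(\zeta)=A(\zeta^*)^*$, and call a matrix \emph{admissible} if it has
the form
\[
T=\begin{pmatrix}A&B\\-\zeta B^\#&A^\#\end{pmatrix}
\]
with polynomials $A$, $B$. Admissible matrices form a real algebra which is
closed under taking adjugates and contains $\ii\sigma_3$, $P_0$ and $WP_0$.

\begin{lemma}\label{L1}
Let $M_1,\dots,M_p$ be data of orders $N_1,\dots,N_p$ at distinct points
$\zeta_1,\dots,\zeta_p$, and let $N=\sum N_j$. There is a unique admissible $T$
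whose rows lie in every $M_j$ and which has $A=\zeta^N+\cdots$ and
$B=B_{N-1}\zeta^{N-1}+\cdots$. The polynomial $A$ has no zero on $(-\infty,0]$.
Let $\chi$ be the increment of $\arg A$ along this ray, and define
\begin{equation}\label{F}
F(M_1,\dots,M_p)=e^{-\ii(8\delta+2)\chi}\left(1-\frac{2\ii B_{N-1}}d\right).
\end{equation}
\begin{enumerate}
\item[(i)] For fixed points and orders, $F$ is bounded and Lipschitz in the data.
\item[(ii)] $F$ is unchanged if $M_j$ is replaced by $\epsilon M_j$ or if a
trivial datum $\cO^2$ is omitted. If all data are trivial, $F=1$.
\item[(iii)] If $h>0$ and $\zeta_1=s+\ii h$, then
$F(M_1P_0,\dots,M_pP_0)=-F(M_1,\dots,M_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $4N$ real linear conditions on $4N$ real unknowns. Put
$\Pi=\prod(\zeta-\zeta_j)^{N_j}$. If the rows of an admissible $T$ lie in every
$M_j$, the real polynomial $\det T=AA^\#+\zeta BB^\#$ is divisible by
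$\Pi\Pi^\#$. For a solution of the homogeneous system it has degree less than
$2N$, so it vanishes. Then $|A|^2+\zeta|B|^2=0$ for all $\zeta>0$, and $A=B=0$.
So $T$ exists and is unique. Moreover $\det T=\Pi\Pi^\#$, which gives
\begin{equation}\label{neg}
|A|^2=|\Pi|^2+|\zeta||B|^2>0\qquad(\zeta\le0).
\end{equation}

(i) The linear system is defined for arbitrary subspaces and depends smoothly
on them. Unique solvability and the absence of zeros of $A$ on $(-\infty,0]$
are open conditions. Hence $F$ is smooth near the compact set of data.

(ii) Replacing $M_j$ by $\epsilon M_j$ multiplies $T$ by
$(\zeta-\zeta_j)(\zeta-\zeta_j^*)$, which is monic and positive on the real
axis. A trivial datum imposes no condition.

(iii) In the upper half-plane $\det P_0$ has only the simple zero $s+\ii h$.
The new matrix is therefore $-2\ii\sigma_3TP_0$, with
\[
\tilde A=(\zeta-\kappa)A+\ii d\zeta B,\qquad \tilde B=-\ii dA-(\zeta-\kappa)B .
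\]
Thus $1-2\ii\tilde B_N/d=-(1-2\ii B_{N-1}/d)$. For $\zeta\le0$, \eqref{neg} and
$k^2>0$ give $|d\zeta B|<|(\zeta-\kappa)A|$. So $\tilde A/((\zeta-\kappa)A)$ has
positive real part on the ray and equals $1$ at both ends. Hence $\chi$ is
unchanged.
\end{proof}

\begin{proposition}\label{P2}
If the $M_j(x,t)$ are poles, then $q=q[0]F(M_1,\dots,M_p)$ is a smooth bounded
solution of Eq.~\eqref{eq} on $\mathbb R^2$, and $|q|^2=d^2-4\chi_x$.
\end{proposition}

\begin{proof}
Differentiating $T\Psi=O(\epsilon^{N_j})$ shows that the rows of $T_x+TP_0$ and
$T_t+2WTP_0$ lie in $M_j$. Their products with the adjugate of $T$ are thus
divisible by $\Pi$ and, being admissible, by $\Pi\Pi^\#=\det T$. Put
\[
\hat T=\begin{pmatrix}A(0)&0\\0&A(0)^*\end{pmatrix}^{-1}
\begin{pmatrix}A&\lambda Be^{\ii\varpi}\\-\lambda B^\#e^{-\ii\varpi}&A^\#\end{pmatrix}.
\]
It follows that $\hat P=(\hat T_x+\hat TP)\hat T^{-1}$ and
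$\hat Q=(\hat T_t+\hat TQ)\hat T^{-1}$ are polynomials in $\lambda$. They vanish
at $\lambda=0$ because $\hat T=I$ there.

Since $A(0)=(-1)^N|\Pi(0)|e^{\ii\chi}$, at infinity $\hat T$ is a constant times
$\lambda^{2N}e^{-\ii\chi\sigma_3}(I+O(\lambda^{-1}))$. With
$\hat G=\hat TG\hat T^{-1}$ we obtain
\begin{align*}
\hat P&=\tfrac12\lambda^2\hat G+\ii\left(\tfrac14d^2-\chi_x\right)\sigma_3+O(\lambda^{-1}),\\
\hat Q&=\Omega\hat G-\ii(\cJ+\chi_t)\sigma_3+O(\lambda^{-1}).
\end{align*}
Hence $\hat P=(\frac12\lambda^2\hat G)_+$ and $\hat Q=(\Omega\hat G)_+$. The
$\lambda^{-1}$ term of $\hat G$ shows that $\hat P$ has the form of $P$, with
potential $\hat u=e^{-2\ii\chi}(d-2\ii B_{N-1})e^{\ii\varpi}$. Since
$\hat G_x=[\hat P,\hat G]$ and $\hat G^2=-I$, the series $\hat G$ is the one
belonging to $\hat u$. So $\hat u$ solves $u_t=2\cB_x$. The vanishing of the
constant terms gives $|\hat u|^2=d^2-4\chi_x$ and $\hat\cJ=\cJ+\chi_t$.
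Therefore $\hat\omega=\omega-8\delta\chi$ satisfies \eqref{gauge}, and
$\hat ue^{\ii\hat\omega}=q[0]F$.
\end{proof}

By Cramer's rule, $q[0](1-2\ii B_{N-1}/d)$ is the determinant formula used in
\cite{WZ}. For $N=1$, with $r=\Psi_2/\Psi_1$ evaluated at $\zeta_1$,
\begin{equation}\label{first}
F=e^{-\ii(8\delta+2)\chi}\left[1-\frac{4r^*\im\zeta_1}{d(|r|^2+\zeta_1^*)}\right],
\quad \chi=2\Arg(|r|^2+\zeta_1)-\Arg\zeta_1 .
\end{equation}

The transition condition of \cite{WZ} says that $W(\zeta_1)$ is real, that is,
$2\re\zeta_1+2\delta+s=0$. For $h>0$ the continuous spectrum, where $k$ is real,
meets the upper half-plane in the band $\zeta=s+\ii\eta$, $0<\eta\le h$. The
band satisfies the transition condition exactly when $s=-\frac23\delta$.
\emph{From now on we assume this}, that is,
\begin{equation}\label{tr}
a=\left(2\delta+\tfrac12\right)d^2-\tfrac23\delta,\qquad 3d^2>8\delta .
\end{equation}
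Then $x+2Wt=\xi+2k^2t$, where $\xi=x-vt$ and $v=3h^2+\frac32s^2$. The point
$\zeta_1=s+\ii\eta$ gives the periodic wave for $\eta<h$, the rational soliton
for $\eta=h$, and the anti-dark soliton, of velocity $v-2k^2>v$, for $\eta>h$.

For poles on the band we take
$\Psi=\exp\{(\xi+2k^2t+\varphi)P_0\}(0,1)^{\mathrm T}$, where $\varphi\in\cO$ is
an arbitrary germ holding the free complex parameters. Up to a scalar factor,
this is the general solution whose value at $\zeta_1$ is not an eigenvector of
$P_0$. With $e(k)=(d,\ii(k-\zeta+\kappa))^{\mathrm T}$ we have
$P_0e(k)=\frac{\ii k}2e(k)$ and
\begin{equation}\label{Psi}
\Psi=\frac{e^{\ii\theta/2}e(k)-e^{-\ii\theta/2}e(-k)}{2\ii k},\qquad
\theta=k\xi+2k^3t+k\varphi .
\end{equation}

\subsection{The case $0<\eta<h$}
Here $k$ is a local coordinate, equal to $k_1=\sqrt{h^2-\eta^2}>0$ at
$\zeta_1$. We take $\epsilon=k-k_1+O((k-k_1)^2)$ and describe a row $m$ by
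$(f,g)=(me(k),me(-k))$. The pole \eqref{pole} is then $L_N(e^{\ii\theta})$, where
\[
L_N(w)=\{(f,g):\ g=wf+O(\epsilon^N)\}.
\]
Put
\begin{equation}\label{thX}
\vartheta=\theta|_{k_1}=k_1\xi+2k_1^3t+\text{const},\qquad
X=\partial_k\theta|_{k_1}=\xi+6k_1^2t+\text{const}.
\end{equation}
Both have constant imaginary parts. Define
\[
F_1(\vartheta)=F\big(L_1(e^{\ii\vartheta})\big),\qquad
F_2(\vartheta,Z)=F\big(L_2(e^{\ii\vartheta+\ii Z\epsilon})\big).
\]
The function $F_1$ is \eqref{first} with
$r=(k_1\cot\frac\vartheta2+\eta+\frac\ii2d^2)/d$. The exact solutions
$q[0]F_1(\vartheta)$ and $q[0]F_2(\vartheta,X)$ are the periodic wave and the
double-pole periodic wave of \cite{WZ}. The second is in fact a localized wave
packet.

\begin{lemma}\label{L3}
For bounded $\im\vartheta$ we have $|F_2(\vartheta,Z)-1|\le C/(1+|Z|)$. No
function $x\mapsto F_2(\vartheta_0+k_1x,Z_0+x)$ is identically $1$.
\end{lemma}

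\begin{proof}
Let $f_j=(\epsilon^j,0)$, $g_j=(0,\epsilon^j)$ and $w_0=e^{\ii\vartheta}$. A
Pl\"ucker vector of $L_2(w_0e^{\ii Z\epsilon})$ is
\begin{equation}\label{p2}
-\ii Z\,f_1\wedge g_1+f_0\wedge g_1-f_1\wedge g_0
+w_0^{-1}f_0\wedge f_1+w_0\,g_0\wedge g_1 .
\end{equation}
Its angle with $f_1\wedge g_1$, which represents $\epsilon\cO^2$, is
$O((1+|Z|)^{-1})$. Lemma~\ref{L1} gives the bound.

The function in the second claim is $q/q[0]$ at $t=0$ for a double pole.
Suppose it equals $1$. Then $\chi_x=0$, and letting $x\to\infty$ gives $\chi=0$.
So $\hat u=u$ and $T_x=[P_0,T]$. For real $\zeta$ the group $e^{xP_0}$ is
bounded, while $T\to|\zeta-\zeta_1|^2I$ as $x\to\infty$. Hence
$T=(\zeta-\zeta_1)(\zeta-\zeta_1^*)I$ for all $x$. The rows of this matrix do
not lie in $L_2$, a contradiction.
\end{proof}

By periodicity in $\vartheta$ and compactness, the height $\sup_x|F_2-1|$ of a
packet stays bounded away from zero for all time.

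\subsection{The case $\eta=h$}
Now $k^2$ is a local coordinate. The map $m\mapsto p(k)=me(k)$ identifies
$\cO^2$ with the germs in $k$ at $k=0$. It turns right multiplication by $P_0$
into multiplication by $\ii k/2$. By \eqref{Psi}, the pole \eqref{pole} is
\begin{equation}\label{edge}
\{p:\ \text{the coefficients of }k,k^3,\dots,k^{2N-1}
\text{ in }pe^{\ii\theta/2}\text{ vanish}\}.
\end{equation}
In this case we put $X=\xi+\varphi(\zeta_1)$. For $N=1$ the datum is $K(X)$,
where
\[
K(Z)=\{p:\ \tfrac\ii2Zp(0)+p'(0)=0\}.
\]
Define $F_{\mathrm r}(Z)=-F(K(Z))$. This is minus \eqref{first} with
$r=(2/Z+h+\frac\ii2d^2)/d$, and $-q[0]F_{\mathrm r}(X)$ is the rational soliton.
As $Z\to\infty$, $K(Z)$ tends to $\cO^2P_0$, so Lemma~\ref{L1} gives
\begin{equation}\label{tail}
|F_{\mathrm r}(Z)-1|\le C/(1+|Z|).
\end{equation}
On any horizontal line $|r|^2=\kappa+4h/(d^2Z)+O(Z^{-2})$ is not constant. So
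$\chi_x\not\equiv0$, and the soliton is never trivial.

\section{Multi-pole breather-to-soliton transitions}\label{s3}
In this section $q$ is generated by one pole of order $N$ on the band. The
constants in the estimates depend on the background, $\zeta_1$, $N$ and
$\varphi$, but not on $x$ or $t$.

\subsection{The case $0<\eta<h$}
Let $w=w_0\exp(\ii\sum_{j\ge1}\theta_j\epsilon^j)=w_0\sum_jc_j\epsilon^j$, with
$c_j=0$ for $j<0$, and put
\[
\Delta_{m,l}=\det(c_{l+j-i})_{0\le i,j<m},\qquad \Delta_{0,l}=1 .
\]
Give $\theta_j$ the weight $j$. Then $\Delta_{m,l}$ is a rectangular Schur
polynomial, homogeneous of weight $ml$. For a polynomial $S$ in the $\theta_j$,
we write $S(X,\tau)$ for its value at $\theta_1=X$, $\theta_2=\tau$ and
$\theta_3=\theta_4=\dots=0$. The hook formula and the duality of Schur functions
\cite[Ch.~I]{Mac} give, for real $X$ and $\tau$,
\begin{equation}\label{sym}
\begin{gathered}
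\Delta_{m,l}(X,0)=C_{m,l}(\ii X)^{ml},\qquad C_{m,l}>0,\\
\Delta_{l,m}(X,\tau)=\Delta_{m,l}(X,-\tau)=(-1)^{ml}\Delta_{m,l}(X,\tau)^* .
\end{gathered}
\end{equation}
By the generating function of the Hermite polynomials, $\Delta_{m,l}(y,1)$ is a
constant times the Wronskian of $H_l,\dots,H_{l+m-1}$ at
$\frac12e^{3\pi\ii/4}y$. This Wronskian is the generalized Hermite polynomial
$H_{l,m}$ of \cite{NY}.

\begin{lemma}\label{L4}
Let $\bp=\bigwedge_{i=0}^{N-1}(f_i+w_0\sum_{j<N}c_{j-i}g_j)$ be the Pl\"ucker
vector of $L_N(w)$. Let $n=\lfloor N/2\rfloor$ and
$\Lambda=g_{n+1}\wedge\dots\wedge g_{N-1}\wedge f_{n+1}\wedge\dots\wedge f_{N-1}$.
If $N=2n+1$, then
\begin{equation}\label{podd}
w_0^{-n}\bp=\big[(-1)^n\Delta_{n,n+1}f_n+w_0\Delta_{n+1,n}g_n\big]\wedge\Lambda+\cdots,
\end{equation}
and the omitted coordinates have weight at most $n(n+1)-1$. If $N=2n$, put
$\alpha=(-1)^n\ii\,\partial_{\theta_1}\Delta_{n,n}$. Then
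\begin{multline}\label{peven}
w_0^{-n}\bp=\big[(-1)^n\Delta_{n,n}\,f_n\wedge g_n
+\alpha\,(f_{n-1}\wedge g_n-f_n\wedge g_{n-1})\\
+w_0^{-1}\Delta_{n-1,n+1}\,f_{n-1}\wedge f_n
+w_0\Delta_{n+1,n-1}\,g_{n-1}\wedge g_n\big]\wedge\Lambda+\cdots,
\end{multline}
and the omitted coordinates have weight at most $n^2-2$. Moreover
\begin{equation}\label{rel}
\Delta_{n-1,n+1}\Delta_{n+1,n-1}=\alpha^2\qquad\text{whenever }\Delta_{n,n}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the basis vector formed from the $f_i$, $i\in I$, and the $g_j$,
$j\in J$, where $|J|=m$ and $|I|=N-m$. Its coordinate is
$\pm w_0^m\det(c_{j-i})_{i\notin I,\,j\in J}$, of weight
$\sum_{j\in J}j-\sum_{i\notin I}i$. For given $m$ the weight is at most
$m(N-m)$, with equality only for the term
\[
w_0^m\Delta_{m,N-m}\;g_{N-m}\wedge\dots\wedge g_{N-1}\wedge f_m\wedge\dots\wedge f_{N-1}.
\]
The weight is one less only if the smallest index in $I$ or in $J$ is lowered
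by one. After reordering factors, this gives \eqref{podd}, and \eqref{peven}
apart from its two middle coefficients.

Let $E_f$ and $E_g$ be the derivations of the exterior algebra induced by
$f_j\mapsto f_{j+1}$ and by $g_j\mapsto g_{j+1}$, with $f_N=g_N=0$. Then
$\partial_{\theta_1}\bp=\ii E_g\bp$. Also $(E_f+E_g)\bp=0$, because $\epsilon$
acts nilpotently on the subspace. The coordinates of these two identities along
$f_n\wedge g_n\wedge\Lambda$ give the middle coefficients. Finally, \eqref{rel}
is the three-term Pl\"ucker relation for $f_{n-1},f_n,g_{n-1},g_n$.
\end{proof}

We next need the zeros of $\Delta_{m,l}$. The simplicity of the zeros of
generalized Hermite polynomials is known, and their zeros on the real axis were
counted in \cite{MR}. Here we need the zeros on a diagonal, and we prove all
that we use.

\begin{lemma}\label{L5}
For $n\ge0$, $\Delta_{n+1,n}(y,1)$ has no real zero. For $n\ge1$,
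$\Delta_{n,n}(y,1)$ has exactly $n$ real zeros $y_1<\dots<y_n$, and they are
simple.
\end{lemma}

\begin{proof}
Let $w=e^{\ii(y\epsilon+\epsilon^2)}$ and $N=m+l$. We first show that
$\Delta_{m,l}$ and $\Delta_{m+1,l-1}$ have no common zero. We may assume
$m\ge1$ and $l\ge2$, since otherwise one of them equals $1$.

The equation $\Delta_{m,l}=0$ means that $L_N(w)$ contains a pair of nonzero
polynomials $(f,g)$ with $\deg f\le m-1$ and $\deg g\le l-1$. For such a pair,
\[
fg'-f'g-\ii(y+2\epsilon)fg=O(\epsilon^{N-1}).
\]
The left side has degree exactly $\deg f+\deg g+1$. So this degree is at least
$N-1$, and $(f,g)$ has degrees exactly $(m-1,l-1)$. If also
$\Delta_{m+1,l-1}=0$, there is likewise a pair $(\tilde f,\tilde g)$ of degrees
$(m,l-2)$. Then $\tilde fg-f\tilde g$ has degree $N-1$ and is $O(\epsilon^N)$,
which is impossible.

By \eqref{sym}, a real zero of $\Delta_{n+1,n}$ would be a zero of
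$\Delta_{n,n+1}$, so there is none. At a zero of $\Delta_{n,n}$ both
$\Delta_{n\pm1,n\mp1}$ are nonzero. By \eqref{rel}, $\alpha\ne0$ there, and the
zero is simple.

For real $y$, let $H(y)$ be the Hermitian $n\times n$ matrix of the coefficients
of $\epsilon^i\epsilon'^j$, $0\le i,j<n$, in
\[
\frac{w(\epsilon)/w(\epsilon')-1}{\ii(\epsilon-\epsilon')}
=\frac1{\ii w(\epsilon')}\cdot\frac{w(\epsilon)-w(\epsilon')}{\epsilon-\epsilon'} .
\]
The last quotient has coefficients $c_{i+j+1}$, and multiplication by
$1/w(\epsilon')$ is unitriangular. So $\det H$ is a nonzero constant times
$\Delta_{n,n}(y,1)$. Differentiation gives $H'(y)=\mathbf c\,\mathbf c^\dagger$
with $\mathbf c=(c_0,\dots,c_{n-1})^{\mathrm T}$.

Since $c_j$ has degree exactly $j$ in $y$, the integral of
$\mathbf c\,\mathbf c^\dagger$ over any interval is positive definite. Its least
eigenvalue over $[0,Y]$ or $[-Y,0]$ tends to infinity with $Y$. Hence each of
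the $n$ ordered eigenvalues of $H(y)$ increases strictly from $-\infty$ to
$+\infty$ and vanishes exactly once. No two vanish at the same point, since
$\det H$ would then have a multiple zero.
\end{proof}

By Lemma~\ref{L5}, \eqref{sym} and \eqref{rel}, the formulas
\begin{equation}\label{phases}
e^{\ii\gamma_j}=\frac{\Delta_{n+1,n-1}(y_j,1)}{\alpha(y_j,1)},\qquad
e^{\ii\Gamma_n(y)}=(-1)^n\frac{\Delta_{n+1,n}(y,1)}{\Delta_{n,n+1}(y,1)}
\end{equation}
define real constants $\gamma_j$ and a smooth real function $\Gamma_n$ on
$\mathbb R$, modulo $2\pi$. Replacing $\tau=1$ by $\tau=-1$ keeps the $y_j$ and
reverses the signs of $\gamma_j$ and $\Gamma_n$.

\begin{theorem}\label{T1}
Assume \eqref{tr}. Let $q$ be generated by a pole of order $N$ at $s+\ii\eta$,
$0<\eta<h$, with any parameters $\varphi$. Let $\vartheta$, $X$ be as in
\eqref{thX} and $\ell=\sqrt{6k_1|t|}$. As $t\to\pm\infty$, the following hold
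uniformly in $x\in\mathbb R$.

$\bullet$~~When $N=2n$,
\begin{equation}\label{even}
\begin{gathered}
\frac q{q[0]}=1+\sum_{j=1}^n\big[F_2(\vartheta\pm\gamma_j,Z_j^\pm)-1\big]+O(|t|^{-1/2}),\\
Z_j^\pm=X-y_j\ell\pm\frac{y_j^2}{12k_1}.
\end{gathered}
\end{equation}

$\bullet$~~When $N=2n+1$,
\begin{equation}\label{odd}
\frac q{q[0]}=F_1\Big(\vartheta\pm\Gamma_n\Big(\frac{\re X}\ell\Big)\Big)+O(|t|^{-1/2}).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: scaling.} Choose the local coordinate
$\epsilon=\sigma\sqrt{1+\sigma/(3k_1)}$, where $\sigma=k-k_1$. Then
$2k^3=2k_1^3+6k_1^2\sigma+6k_1\epsilon^2$ exactly, and
$\sigma=\epsilon-\epsilon^2/(6k_1)+O(\epsilon^3)$. For $w=e^{\ii\theta}$ the
factor $w_0=e^{\ii\vartheta}$ has constant modulus. With $R=|X|+\ell$,
\[
\theta_1=X,\qquad \theta_2=\tau_*+O(1),\qquad \theta_j=O(R)\ \ (j\ge3),\qquad
\tau_*=\pm\ell^2-\frac X{6k_1}.
\]
A homogeneous polynomial $S$ of weight $\mu$ is therefore $O(R^\mu)$, and
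\begin{equation}\label{est}
S=S(X,\tau_*)+O(R^{\mu-2})=S(\re X,\pm\ell^2)+O(R^{\mu-1}).
\end{equation}

\emph{Step 2: odd order.} By \eqref{sym} and Lemma~\ref{L5}, $\Delta_{n+1,n}$
and $\Delta_{n,n+1}$ vanish at no real point $(X,\tau)\ne(0,0)$. By homogeneity,
compactness and \eqref{est}, both are at least $cR^{n(n+1)}$ in modulus, with
$c>0$. So \eqref{podd} shows that $\bp$ is proportional to
\[
(f_n+w_0e^{\pm\ii\Gamma_n}g_n)\wedge\Lambda+O(R^{-1}),\qquad
\Gamma_n=\Gamma_n(\re X/\ell).
\]
The leading term represents $\epsilon^nL_1(e^{\ii(\vartheta\pm\Gamma_n)})$. Now
Lemma~\ref{L1}(i),(ii) gives \eqref{odd}.

\emph{Step 3: even order, away from the zeros.} Fix a small $\beta>0$, and call
$|\re X-y_j\ell|\le\beta\ell$ the $j$-th \emph{window}. Outside all windows the
same compactness argument gives $|\Delta_{n,n}|\ge cR^{n^2}$. All other
coordinates of $\bp$ are $O(R^{n^2-1})$. So the pole is within $O(\ell^{-1})$ of
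$\epsilon^n\cO^2$, and $F=1+O(\ell^{-1})$.

\emph{Step 4: even order, in the $j$-th window.} Here $R$ is comparable to
$\ell$. Write $Z=Z_j^\pm$ and $y=X/\ell$. Then
\[
\Delta_{n,n}(X,\tau_*)=\ell^{n^2}\Delta_{n,n}\Big(y,\pm1-\frac y{6k_1\ell}\Big).
\]
The last factor is a polynomial in $y$ and $\ell^{-1}$. By Lemma~\ref{L5} it has
one simple zero near $y_j$. By homogeneity this zero solves
$y=y_j(1\mp y/(6k_1\ell))^{1/2}$, so it equals
$y_j\mp y_j^2/(12k_1\ell)+O(\ell^{-2})$. Factoring it out and using
\eqref{est}, we obtain
\begin{gather*}
(-1)^n\Delta_{n,n}=-\ii Z\tilde\alpha+O(\ell^{n^2-2}),\\
\tilde\alpha=\alpha(y_j,1)\,\ell^{n^2-1}\Big[1+O\Big(\frac{1+|Z|}\ell\Big)\Big].
\end{gather*}
For small $\beta$ and large $\ell$, $|\tilde\alpha|$ is comparable to
$\ell^{n^2-1}$. By \eqref{est}, \eqref{phases} and \eqref{rel},
\[
\frac{(\alpha,\ \Delta_{n+1,n-1},\ \Delta_{n-1,n+1})}{\tilde\alpha}
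=\big(1,\ e^{\pm\ii\gamma_j},\ e^{\mp\ii\gamma_j}\big)+O\Big(\frac{1+|Z|}\ell\Big).
\]
Comparing \eqref{peven} with \eqref{p2}, we find
\[
\bp=w_0^n\tilde\alpha\Big[\bp_*+O\Big(\frac{1+|Z|}\ell\Big)\Big],
\]
where $\bp_*$ represents
$\epsilon^{n-1}L_2(e^{\ii(\vartheta\pm\gamma_j)+\ii Z\epsilon})$. The norm of
$\bp_*$ is comparable to $1+|Z|$. Hence the angle between $\bp$ and $\bp_*$ is
$O(\ell^{-1})$ in the whole window. By Lemma~\ref{L1},
$F=F_2(\vartheta\pm\gamma_j,Z)+O(\ell^{-1})$ there.

Outside its own window, each term of the sum in \eqref{even} is $O(\ell^{-1})$
by Lemma~\ref{L3}. So Steps 3 and 4 prove \eqref{even}.
\end{proof}

For even order the characteristic lines of the $n$ packets are
\[
x=(v-6k_1^2)t+y_j\sqrt{6k_1|t|}\mp\frac{y_j^2}{12k_1}+\text{const},
\]
with the same constant for all $j$ and both signs. For example,
\[
\Delta_{2,2}=\tfrac1{12}X^4-\tau^2,\qquad \Delta_{3,1}=X\tau-\tfrac\ii6X^3 .
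\]
So the fourth-order pole gives two packets, with $y_2=-y_1=12^{1/4}$ and
$\gamma_1=\gamma_2=-2\pi/3$. Up to scaling, $\Delta_{n+1,n-1}/\Delta_{n,n}$ is a
rational solution of the defocusing NLS equation \cite{Cl}. The smooth packets
thus follow the real singularities of that solution.

For odd order no packet is emitted, and $\Gamma_n(y)\to n\pi$ modulo $2\pi$ as
$|y|\to\infty$. For the triple pole,
$e^{\ii\Gamma_1(y)}=-(y^2+2\ii)/(y^2-2\ii)$.

\subsection{The case $\eta=h$}
Let $\sum_jp_j(z)\epsilon^j=\exp(z\epsilon-\frac43\epsilon^3)$. The
Yablonskii--Vorob'ev polynomial $\mathcal Q_N$ is a nonzero constant times
$\det(p_{2i-j})_{1\le i,j\le N}$ \cite{KO}, and has degree $\mu=N(N+1)/2$. Its
zeros are simple \cite{FOU}, and exactly $\lceil N/2\rceil$ of them are real
\cite{Ro}. Denote the real zeros by $z_j$.

\begin{theorem}\label{T2}
Assume \eqref{tr}. Let $q$ be generated by a pole of order $N$ at $s+\ii h$,
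with any parameters $\varphi$, and let $X=\xi+\varphi(s+\ii h)$. Put
$\hat Z_j=X-z_j(6t)^{1/3}$, with the real cube root. As $|t|\to\infty$,
uniformly in $x\in\mathbb R$,
\begin{equation}\label{rat}
(-1)^N\frac q{q[0]}=1+\sum_{j=1}^{\lceil N/2\rceil}
\big[F_{\mathrm r}(\hat Z_j)-1\big]+O(|t|^{-1/3}).
\end{equation}
\end{theorem}

\begin{proof}
Now let $e^{\ii\theta/2}=\sum_jc_jk^j$, where
\[
\tfrac12\theta=\tfrac12Xk+(t+O(1))k^3+O(1)k^5+\cdots,
\]
and give the coefficient of $k^j$ the weight $j$. By \eqref{edge}, the Pl\"ucker
coordinates of the pole are, up to signs and order, the maximal minors of
$(c_{2i-1-j})$, $1\le i\le N$, $0\le j<2N$. The minor with column set $J$ has
weight $N^2-\sum_{j\in J}j$.

The only minor of weight $\mu$ is $\Theta$, with $J=\{0,\dots,N-1\}$. The only
one of weight $\mu-1$ is $\Theta_1$, with $J=\{0,\dots,N-2,N\}$. Since
$\partial_Xc_j=\frac\ii2c_{j-1}$, we have $\partial_X\Theta=\frac\ii2\Theta_1$.

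Put $\ell=|6t|^{1/3}$ and $R=|X|+\ell$. The $O(1)$ terms in $\theta$ change a
polynomial of weight $\mu'$ by $O(R^{\mu'-3})$. Without them
$c_j=(\ii(3t/4)^{1/3})^jp_j(X/(6t)^{1/3})$. Hence
\[
\Theta=C(6t)^{\mu/3}\mathcal Q_N\big(X/(6t)^{1/3}\big)+O(R^{\mu-3}),\qquad C\ne0,
\]
and $\partial_X\Theta$ is given by the derivative of the main term, up to
$O(R^{\mu-4})$.

Outside the windows $|\re\hat Z_j|\le\beta\ell$ we have $|\Theta|\ge cR^\mu$.
There the pole is within $O(\ell^{-1})$ of $\{p=O(k^N)\}=\cO^2P_0^N$, for which
$F=(-1)^N$ by Lemma~\ref{L1}(iii).

In the $j$-th window, the simplicity of $z_j$ gives a factor $\tilde\alpha$,
comparable in modulus to $\ell^{\mu-1}$, such that
\[
(\Theta,\ \Theta_1,\ \text{other minors})
=\tilde\alpha\Big[\big(\tfrac\ii2\hat Z_j,\ 1,\ 0\big)
+O\Big(\frac{1+|\hat Z_j|}\ell\Big)\Big].
\]
The leading vector represents $k^{N-1}K(\hat Z_j)=K(\hat Z_j)P_0^{N-1}$. For
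this datum $F=(-1)^NF_{\mathrm r}(\hat Z_j)$, again by Lemma~\ref{L1}(iii). As
in Step 4 above, the angle is $O(\ell^{-1})$. Lemma~\ref{L1}(i) and
\eqref{tail} now give \eqref{rat}.
\end{proof}

All the solitons in \eqref{rat} have the same shape, which is fixed by the
single parameter $\im\varphi(s+\ii h)$.

\section{Nonlinear wave interactions}\label{s4}
The proofs in section~\ref{s3} estimate the datum itself, so they remain valid
in the presence of other poles. For a pole inside the band, define its
\emph{reduced datum} $M^\pm(x,t)$ as follows. For odd order it is
$L_1(e^{\ii(\vartheta\pm\Gamma_n(\re X/\ell))})$. For even order it is
$L_2(e^{\ii(\vartheta\pm\gamma_j)+\ii Z_j^\pm\epsilon})$ in the $j$-th window,
and $\cO^2$ outside the windows. An index $i$ marks the quantities of the $i$-th
pole, and $k_i$ is the value of $k$ at that pole.

\begin{theorem}\label{T3}
Assume \eqref{tr}. Let $q$ be generated by poles of arbitrary orders at distinct
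points $s+\ii\eta_i$, $0<\eta_i<h$, $i=1,\dots,p$, together with any finite set
$\mathbf M'$ of poles at other points. As $t\to\pm\infty$, uniformly in $x$,
\begin{equation}\label{red}
q=q[0]F(M_1^\pm,\dots,M_p^\pm,\mathbf M')+O(|t|^{-1/2}).
\end{equation}
If the $p$ orders are all even, the following also hold.

$\bullet$~~Let $q'=q[0]F(\mathbf M')$ be the solution without these $p$ poles.
Then
\begin{equation}\label{transp}
|q-q'|\le C\sum_{i,j}\frac1{1+|Z_{ij}^\pm|}+C|t|^{-1/2}.
\end{equation}

$\bullet$~~If $\mathbf M'$ is a single pole of order $N_0\ge0$ at $s+\ii h$, as
in Theorem~\ref{T2}, then
\begin{multline}\label{sum}
(-1)^{N_0}\frac q{q[0]}=1+\sum_{i,j}
\big[F_2^{(i)}(\vartheta_i\pm\gamma_{ij}+N_0\pi,\,Z_{ij}^\pm)-1\big]\\
+\sum_{j=1}^{\lceil N_0/2\rceil}\big[F_{\mathrm r}(\hat Z_j)-1\big]+O(|t|^{-1/3}).
\end{multline}
For $N_0=0$ the error is $O(|t|^{-1/2})$.
\end{theorem}

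\begin{proof}
Steps 2--4 in the proof of Theorem~\ref{T1} place the $i$-th pole within
$O(|t|^{-1/2})$ of a power of $\epsilon$ times $M_i^\pm$. The Lipschitz constant
in Lemma~\ref{L1}(i) does not depend on the values of the other data. This
proves \eqref{red}. Together with \eqref{p2}, it proves \eqref{transp}.

The velocities $v-6k_i^2$ are distinct and smaller than $v$. So for large $|t|$
all windows are disjoint. Outside the packet windows every $M_i^\pm$ is trivial,
and Theorem~\ref{T2} applies. In a window of the $i$-th pole the other
$M_{i'}^\pm$ are trivial, and $\mathbf M'$ is within $O(|t|^{-1/3})$ of
$\cO^2P_0^{N_0}$.

Right multiplication by $P_0$ sends $(f,g)$ to $\frac{\ii k}2(f,-g)$, so
$L_2(w)P_0=L_2(-w)$. Applying Lemma~\ref{L1}(iii) $N_0$ times gives
\[
F\big(L_2(w),\cO^2P_0^{N_0}\big)=(-1)^{N_0}F\big(L_2((-1)^{N_0}w)\big).
\]
By Lemma~\ref{L3} and \eqref{tail}, the terms of \eqref{sum} that belong to
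other windows are within the stated error.
\end{proof}

By \eqref{transp}, a wave whose velocity differs from all the $v-6k_i^2$ crosses
the packets with no change of position, phase or shape. This includes every
anti-dark and every rational soliton, whose velocities are at least $v$. By
\eqref{sum} with $N_0=0$, packets from different poles do not shift one another
either. This is a nonsingular counterpart, at every even order, of the
transparency of positons \cite{Mat}.

\section{Conclusions and discussions}\label{s5}
For the HMGI equation on the background \eqref{tr}, we have found the
large-time behavior of the converted waves generated by poles of any order on
the spectral band.

$\bullet$~~The $2n$-pole periodic wave splits into exactly $n$ localized packets
at distances of order $|t|^{1/2}$. The $(2n+1)$-pole periodic wave remains a
periodic wave, with the self-similar phase $\pm\Gamma_n$.

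$\bullet$~~The rational soliton of order $N$ splits into exactly
$\lceil N/2\rceil$ identical solitons at distances of order $|t|^{1/3}$.

$\bullet$~~Poles of even order inside the band leave no shift on waves of other
velocities. A rational pole of order $N_0$ shifts the carrier phase of each
packet by $N_0\pi$.

Poles off the band, such as the logarithmically splitting anti-dark soliton of
\cite{WZ}, enter here only as the arbitrary data $\mathbf M'$. Our constants are
not uniform as $\eta\to h$, and the crossover between the two algebraic laws
remains open.

\end{document}
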